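\documentclass[10pt,oneside,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\NG}{\mathcal{N}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Almost sure loss of quasilocality for time-evolved\\ finite-alphabet models on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nearest-neighbor models on trees, with finitely many spin values and an invertible transfer operator, under independent symmetric spin flips. Bergmann, K\"ulske and Schubert \cite{BKS} showed that states which belong to stable fixed points of the tree recursion $f$ are quasilocally Gibbs at large times. Their behavior at intermediate times was known only in examples.

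We prove that a phase transition of the initial model forces a dynamical Gibbs-non-Gibbs transition. On a Cayley tree, assume that the fixed points of $f$ are hyperbolic, which holds for almost every external field. Then every splitting Gibbs measure, with at most one exception, passes through an open time interval in which \emph{almost every} configuration is bad. If the Gibbs measure is not unique, the exceptional measure is non-quasilocal on an open interval as well. In particular, at every subcritical temperature the Ising plus state is almost surely non-Gibbs just before it recovers.

Our second result also covers inhomogeneous trees and interactions. All splitting Gibbs measures lose quasilocality at the same time. Until the first interval of non-Gibbs times they have the same bad configurations, and apart from countably many times these are exactly the configurations which cause a hidden phase transition.

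The proofs follow the convex hull of the time-dependent boundary messages along the trajectory.
\end{abstract}

\noindent\textbf{Keywords:} Gibbs-non-Gibbs transitions, almost sure quasilocality, hidden phase transitions, trees, boundary laws, Ising model, Potts model.\\
\textbf{MSC2020 subject classifications:} 82B26 (primary); 60K35, 82C20 (secondary).

\tableofcontents

\section{Introduction}

A Gibbs measure which is exposed to a local stochastic dynamics need not remain a Gibbs measure. Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR} discovered this for the low-temperature lattice Ising model under independent spin flips. The explanation goes back to the study of renormalized measures in \cite{EFS}. One fixes the configuration $\eta$ at time $t$ and asks whether the spins at time zero have a phase transition under this conditioning. If no $\eta$ causes such a \emph{hidden phase transition}, the time-evolved measure $\mu_t$ is quasilocally Gibbs. To prove a loss of quasilocality one has to find a suitable $\eta$, and then show that its hidden phases can be selected by changing $\eta$ far away. These two steps are usually carried out for one model at a time.

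On trees the selection step can fail, and the outcome depends on the initial phase. For the Ising model on a Cayley tree, it is shown in \cite{EEIK} that the plus state loses quasilocality and later regains it, although the hidden phase transition persists. For the free state, all configurations are eventually bad. Bergmann, K\"ulske and Schubert \cite{BKS} related this difference to the recursion $f$ whose fixed points describe the homogeneous tree-indexed Markov chain states. For every finite-alphabet model, they proved that $f$-stable fixed points give quasilocal measures at large times. For unstable fixed points of the low-temperature three-state Potts model on the binary tree, they proved that all configurations become bad. They left the loss of quasilocality at intermediate times open, and expected it to require arguments specific to each model.

The present paper treats this question for all models with an invertible transfer operator. We also study the size of the bad set. If it has full measure, then $\mu_t$ is not even almost surely quasilocal. For time evolutions on trees, this was known at large times for the unstable states just mentioned, and for the intermediate Widom-Rowlinson state under a dynamics which fixes the holes \cite{BKK}. See \cite{HK} for bad sets of positive measure in the fuzzy Potts model on trees. To our knowledge, full-measure badness was not known for any $f$-stable state.

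\medskip
{\bf Models and time evolution.} The spins take $q$ values and interact through strictly positive, invertible matrices on the edges. This includes the Ising, Potts and soft-core Widom-Rowlinson models with non-zero coupling, in any external field. The initial measure is a \emph{splitting Gibbs measure}, that is, a Gibbs measure which is a tree-indexed Markov chain. It need not be homogeneous, so all extremal Gibbs measures are covered. The spins then jump independently, at rate one, to a uniformly chosen different value.

\medskip
{\bf Result 1 (Almost sure loss of quasilocality).} Consider a homogeneous model on a Cayley tree, and suppose that the differential of $f$ has no eigenvalue of modulus one at any fixed point. Theorem \ref{thm:main} states the following.

\emph{All splitting Gibbs measures but at most one have a bad set of full measure throughout an open interval of times. If the model has a phase transition, then every splitting Gibbs measure is non-quasilocal throughout an open interval of times.}

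Thus, in the presence of a phase transition, the long-time quasilocality of \cite{BKS} is always preceded by a loss. For the low-temperature Ising and Potts models in zero field there is no exceptional measure (Corollary \ref{cor:potts}).

\medskip
{\bf Result 2 (A common transition time).} For general trees and inhomogeneous interactions, Theorem \ref{thm:common} shows that the first loss of quasilocality does not depend on the initial phase. It also shows that bad configurations and hidden phase transitions coincide, outside a countable set of times, until the first interval of non-Gibbs times begins. Both statements can fail later, by \cite{EEIK}. Theorem \ref{thm:separation} describes how the dependence on the phase arises: before two phases can acquire different conditional probabilities, one of them must become almost surely bad.

\medskip
{\bf Novelties.} We use the two-layer picture of \cite{EFHR} and the message recursion of \cite{EEIK,BKS}. At intermediate times there is no small parameter, and in general no monotonicity. The new object is the convex hull of all messages which can be produced from a given initial state by conditioning at time $t$. This hull shrinks as $t$ grows. We show that just before it loses the boundary law of a second state $\nu$, almost every configuration drawn from $\nu_t$ is bad. The main step is a trapping estimate for random conditionings. It rests on the fact that some messages lie in the interior of the hull, which we prove by an algebraic argument.

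\section{Model and main results}

We first introduce the models, the dynamics and the notion of a bad configuration. We then state the results for Cayley trees and for general trees.

\subsection{Gibbs measures on trees and time evolution}

\textbf{Trees.} Let $(V,E)$ be a tree whose degrees lie between $3$ and some $D<\infty$, and fix a root $o$. We write $|x|$ for the distance from $x$ to $o$, $\bar x$ for the parent of $x\neq o$, and $\ch(x)$ for the set of children of $x$. The set $L_n(x)$ consists of the descendants of $x$ at distance $n$, and $\Lambda_n:=\{x:|x|\le n\}$. The notation $\Lambda\Subset V$ means that $\Lambda$ is a finite subset of $V$.

\textbf{Finite spin models.} Let $S=\{1,\dots,q\}$ with $q\ge2$, let $\Omega=S^V$, and let $\sigma_x$ be the coordinate maps. The edge between $y$ and its parent carries the weight $Q_y(\omega_{\bar y},\omega_y)$. External fields are absorbed into these weights. Our standing assumption is that
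\begin{equation}\label{eq:standing}
\text{all $Q_y$ lie in a compact set $\mathcal Q$ of invertible matrices with strictly positive entries.}
\end{equation}
The model is \emph{homogeneous} if all degrees equal $d+1$, where $d\ge2$, and all $Q_y$ equal one symmetric matrix $Q$.

\textbf{Splitting Gibbs measures.} Let $\Delta$ be the set of strictly positive probability vectors on $S$. Interiors of subsets of $\Delta$ are taken relative to $\Delta$. We write $[v]:=v/\|v\|_1$, and $\odot$ denotes the componentwise product. Put
\[
F_x\big((w_y)_{y\in\ch(x)}\big):=\Big[\bigodot_{y\in\ch(x)}Q_yw_y\Big].
\]
A \emph{field} is a family $h\in\Delta^V$ of additional single-site weights. An \emph{$h$-solution} is a family $u\in\Delta^V$ with
\begin{equation}\label{eq:recursion}
u_x=F_x\big((h_y\odot u_y)_{y\in\ch(x)}\big)\qquad\text{for all }x\in V.
\end{equation}
It defines a tree-indexed Markov chain with law $[h_o\odot u_o]$ at the root and transition matrices
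\begin{equation}\label{eq:transition}
\Pi_y(i,j):=\frac{Q_y(i,j)h_y(j)u_y(j)}{\big(Q_y(h_y\odot u_y)\big)(i)}.
\end{equation}
We use two classical facts, see \cite{Z} and \cite[Theorems 12.6 and 12.12]{Ge}. First, this construction is a bijection from the $h$-solutions onto those Gibbs measures of the model in the field $h$ which are tree-indexed Markov chains. Second, every extremal Gibbs measure is such a chain. Hence the model in the field $h$ has more than one Gibbs measure if and only if there is more than one $h$-solution.

If every $h_y$ is the uniform vector, the $h$-solutions are called \emph{boundary laws}. The chain $\mu^l$ of a boundary law $l$ is a \emph{splitting Gibbs measure}. For $x\ne o$, the vector $l_x$ is the boundary law of \cite{Z} on the directed edge $\langle x,\bar x\rangle$. It depends only on the measure and on this edge.

For a homogeneous model let
\[
f:\Delta\to\Delta,\qquad f(v):=\big[(Qv)^{\odot d}\big].
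\]
A fixed point $l$ of $f$ gives a boundary law with $l_x=l$ for all $x\neq o$, and we again write $\mu^l$ for its measure. The fixed point is \emph{hyperbolic} if $Df(l)$, acting on the tangent space of $\Delta$, has no eigenvalue of modulus one. Following \cite{BKS}, it is \emph{$f$-stable} if all eigenvalues have modulus less than one.

\textbf{Independent spin-flip dynamics.} The measure $\mu_t$ is obtained from $\mu$ by applying the kernel
\[
P_t(i,k):=\frac1q+\Big(\delta_{ik}-\frac1q\Big)e^{-\frac{q}{q-1}t}
\]
independently at all sites. We set $P_\infty(i,k):=1/q$. A configuration $\eta$ at time $t$ acts on the spins at time zero as the field $h_y=P_t(\cdot,\eta_y)$. The solutions for this field are called \emph{$(t,\eta)$-solutions}. We say that $\eta$ causes a \emph{hidden phase transition} at time $t$ if there is more than one of them.

We use the single-site form of the definition of goodness in \cite{EEIK,BKK,BKS}.

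\begin{definition}\label{def:good}
A configuration $\eta$ is \underline{good} for $\mu_t$ if, for all $x\in V$ and $k\in S$,
\[
\lim_{n\to\infty}\ \sup_{\substack{\xi^1,\xi^2\in\Omega\\ \Lambda_n\subset\Lambda\Subset V}}
\Big|\mu_t\big(\sigma_x=k\mid\eta_{\Lambda_n\setminus\{x\}}\xi^1_{\Lambda\setminus\Lambda_n}\big)
-\mu_t\big(\sigma_x=k\mid\eta_{\Lambda_n\setminus\{x\}}\xi^2_{\Lambda\setminus\Lambda_n}\big)\Big|=0 .
\]
Otherwise it is \underline{bad}, and $\Bad_t(\mu)$ denotes the set of bad configurations. The measure $\mu_t$ is \underline{quasilocally Gibbs} if $\Bad_t(\mu)=\emptyset$, and \underline{almost surely bad} if $\mu_t(\Bad_t(\mu))=1$.
\end{definition}

The set $\Bad_t(\mu)$ is measurable and does not depend on the root. A bad configuration is a point of discontinuity of every specification which is compatible with $\mu_t$, see \cite[Section 2.1]{BKK}. At a good configuration the numbers $\mu_t(\sigma_x=k\mid\eta_{\Lambda_n\setminus\{x\}})$ converge, and we call their limits the \emph{limiting conditional probabilities}.

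\subsection{Almost sure loss of quasilocality on Cayley trees}

\begin{theorem}[Almost sure loss]\label{thm:main}
Consider a homogeneous model satisfying \eqref{eq:standing}.
\begin{enumerate}[a)]
\item Suppose that all fixed points of $f$ are hyperbolic. Then for every splitting Gibbs measure $\mu$, with at most one exception, there is a non-empty open interval of times $t$ on which $\mu_t$ is almost surely bad. An exception must be of the form $\mu^l$ with an $f$-stable fixed point $l$.
\item Suppose that the model has more than one Gibbs measure and that $f$ has at least one hyperbolic fixed point. Then for every splitting Gibbs measure $\mu$ there is a non-empty open interval of times $t$ on which $\mu_t$ is not quasilocally Gibbs.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:cayley}. The hyperbolicity assumption excludes the threshold cases which are also set aside in \cite{BKS}. For any given $Q$, it holds after adding Lebesgue-almost any homogeneous external field, see Lemma \ref{lem:generic} in the Appendix.

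Since the exception is unique, it must be invariant under all symmetries of the model. This leads to the following corollary, which is proved in the Appendix.

\begin{corollary}[Ising and Potts models]\label{cor:potts}
Let $q,d\ge2$ and $Q(i,j)=\theta^{\delta_{ij}}$ with $\theta>1$. If $\theta>1+\frac{q}{d-1}$, then every splitting Gibbs measure is almost surely bad on a non-empty open interval of times. For all but finitely many of the remaining values of $\theta$, the same holds for every splitting Gibbs measure other than the free state.
\end{corollary}

For $q=2$ the first condition describes the whole non-uniqueness regime of the zero-field Ising ferromagnet. For the plus state, the interval can be chosen to end exactly at the recovery time found in \cite{EEIK}, see Remark \ref{rk:ising}. For $q=3$ and $d=2$ the condition reads $\theta>4$, which is the regime of \cite[Theorem 2]{BKS}.

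\subsection{A common transition time on general trees}

The next two theorems assume only \eqref{eq:standing}. Let $\NG(\mu):=\{t>0:\Bad_t(\mu)\ne\emptyset\}$ be the set of non-Gibbs times. We use the convention $\inf\emptyset=\infty$.

\begin{theorem}[Common transition time]\label{thm:common}
Let $\mu$ range over the splitting Gibbs measures.
\begin{enumerate}[a)]
\item The times $t_G:=\inf\NG(\mu)$ and $t_*:=\inf\big(\operatorname{int}\NG(\mu)\big)$ do not depend on $\mu$. They satisfy $0<t_G\le t_*\le\infty$.
\item For $0<t<t_*$, neither the set $\Bad_t(\mu)$ nor the limiting conditional probabilities at the good configurations depend on $\mu$.
\item For all but countably many $t\in(0,t_*)$, a configuration is bad for $\mu_t$ if and only if it causes a hidden phase transition at time $t$.
\end{enumerate}
\end{theorem}

A bad configuration causes a hidden phase transition at any time, see Lemma \ref{lem:criterion}. Part c) therefore gives a necessary and sufficient condition for a trajectory to stay Gibbs up to a time $T\le\infty$. The measure $\mu_t$ is quasilocally Gibbs for all but countably many $t<T$ if and only if hidden phase transitions occur at only countably many $t<T$.

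\begin{theorem}[Separation of phases]\label{thm:separation}
Let $\mu$ and $\nu$ be splitting Gibbs measures and let $0<T<\infty$. Suppose that $\mu_T$ and $\nu_T$ have different bad sets, or different limiting conditional probabilities at a configuration which is good for both. Then one of the trajectories $(\mu_t)$ and $(\nu_t)$ is almost surely bad on a non-empty open subinterval of $(0,T)$.
\end{theorem}

We do not know whether invertibility or hyperbolicity can be dropped, nor whether the countable set in Theorem \ref{thm:common} c) can be non-empty.

\section{Proof of Theorems \ref{thm:common} and \ref{thm:separation} via convex hulls of boundary messages}\label{sec:hulls}

We first express goodness as a uniqueness property inside a family of convex sets. We then state the key result, Proposition \ref{prop:key}, and deduce the two theorems from it. The three numbered subsections contain its proof.

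\subsection*{Boundary messages and their convex hull}

Given a field $h$ and boundary data $u=(u_y)_{y\in L_n(x)}$, let $\Phi_{x,n}(h;u)$ be the \emph{message} at $x$ obtained by running \eqref{eq:recursion} inwards from $L_n(x)$. In particular $\Phi_{x,0}(h;u)=u_x$. The message depends on $h$ only through the generations $1,\dots,n$ below $x$. For $h_y=P_t(\cdot,\eta_y)$ we write $\Phi^t_{x,n}(\eta;u)$. We use three elementary properties.

\begin{enumerate}[(F1)]
\item There is $\kappa=\kappa(\mathcal Q,D)>0$ such that all values of all $F_x$ lie in $\Delta_\kappa:=\{v\in\Delta:\min_iv_i\ge\kappa\}$.
\item As a function of a single $u_y$, or of a single $h_y$ on which it depends, the message has the form $v\mapsto[Av]$ with a non-negative invertible matrix $A$. This map is an injective local diffeomorphism, and it maps segments onto segments. Treating one variable after the other, we see that a product of convex hulls is mapped into the convex hull of the image of the product.
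\item Let $\varrho(v,w):=\max_{i,j}\log\frac{v_iw_j}{v_jw_i}$ be Hilbert's projective metric, and let $U(v,r)\subset\Delta$ denote its closed balls. We have $\varrho(v\odot v',w\odot w')\le\varrho(v,w)+\varrho(v',w')$. By Birkhoff's theorem \cite{Bi}, there is $\lambda<1$ with $\varrho(Qv,Qw)\le\lambda\varrho(v,w)$ for all $Q\in\mathcal Q$. Hence changing \emph{one} boundary datum within $\Delta_\kappa$ moves $\Phi_{x,n}$ by at most $R\lambda^n$, where $R$ is the $\varrho$-diameter of $\Delta_\kappa$.
\end{enumerate}

The fields available at time $t$ span the simplex
\[
\Sigma_t:=\conv\{P_t(\cdot,k):k\in S\}=\Big\{p\in\Delta:\ \min_ip_i\ge\tfrac1q\big(1-e^{-\frac q{q-1}t}\big)\Big\}.
\]
For $0<t<s\le\infty$, the set $\Sigma_s$ lies in the interior of $\Sigma_t$. The set $\Sigma_\infty$ consists of the uniform vector.

Let $\mu=\mu^l$ and $0<t<\infty$, and put $C_{x,n}(t):=\conv\{\Phi^t_{x,n}(\eta;l):\eta\in\Omega\}$. These sets increase with $n$. This follows from (F2), because $l$ solves the recursion for the uniform field, which lies in $\Sigma_t$.

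\begin{definition}[Hull]
The \underline{hull} of $\mu$ at time $t$ is the family of compact convex sets
\[
C_x(t)=C^\mu_x(t):=\overline{\bigcup_{n\ge0}C_{x,n}(t)}\subset\Delta_\kappa,\qquad x\in V .
\]
For $u\in\Delta^V$ we write $u\in C^\mu(t)$ if $u_x\in C^\mu_x(t)$ for every $x\in V$.
\end{definition}

By (F2) and continuity, the hull is invariant in the following sense:
\begin{equation}\label{eq:invariance}
h_y\in\Sigma_t\text{ and }u_y\in C_y(t)\text{ for all }y\in\ch(x)\quad\Longrightarrow\quad F_x\big((h_y\odot u_y)_y\big)\in C_x(t).
\end{equation}
It is the smallest family of closed convex sets which contains $l$ and has this property. Two consequences follow. The sets $C_x(t)$ decrease in $t$. Moreover, for a second splitting Gibbs measure $\nu=\mu^{l'}$,
\begin{equation}\label{eq:inclusion}
l'\in C^\mu(t)\quad\Longrightarrow\quad C^\nu_x(t)\subset C^\mu_x(t)\ \text{ for all }x\in V.
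\end{equation}

\begin{lemma}[Goodness is uniqueness in the hull]\label{lem:criterion}
For every $\eta$ there is a $(t,\eta)$-solution in $C^\mu(t)$. The configuration $\eta$ is good for $\mu_t$ if and only if there is only one. In that case the limiting conditional probabilities at $\eta$ are determined by $t$, $\eta$ and this solution.
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{eq:J}
J_{x,n}:=\big\{\Phi^t_{x,n}(\eta;c):\ c_y\in C_y(t)\text{ for all }y\in L_n(x)\big\},\qquad J_x:=\bigcap_nJ_{x,n}.
\end{equation}
The sets $J_{x,n}$ are non-empty and compact, and they decrease in $n$ by \eqref{eq:invariance}. By compactness, $J_x$ is the image of $\prod_{y\in\ch(x)}J_y$ under one step of the recursion. Hence $J_x$ is the set of values at $x$ of the $(t,\eta)$-solutions in $C^\mu(t)$, and such solutions exist. By the injectivity in (F2), there is only one of them if and only if $J_o$ is a single point.

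Let $|x|=r$ and $\Lambda_r\subset\Lambda\subset\Lambda_m$. For $\eta'\in\Omega$ put $h_y=P_t(\cdot,\eta'_y)$ on $\Lambda\setminus\{x\}$, and let $h_y$ be uniform elsewhere. Summing over the time-zero spins outside $\Lambda_r$ shows that $\mu_t(\sigma_x=k\mid\eta'_{\Lambda\setminus\{x\}})$, as a function of $k$, is proportional to
\begin{equation}\label{eq:conditional}
\sum_{\omega\in S^{\Lambda_r}}P_t(\omega_x,k)\prod_{y\in\Lambda_r}h_y(\omega_y)\prod_{y\in\Lambda_r\setminus\{o\}}Q_y(\omega_{\bar y},\omega_y)\prod_{|y|=r}\Phi_{y,m-r}(h;l)(\omega_y).
\end{equation}
If $n\ge r$, $\Lambda\supset\Lambda_n$ and $\eta'=\eta$ on $\Lambda_n$, the messages in \eqref{eq:conditional} lie in $J_{y,n-r}$. If the solution $u$ in the hull is unique, these sets shrink to $\{u_y\}$. Then $\eta$ is good, and the limit is obtained by inserting $u_y$ into \eqref{eq:conditional}.

Conversely, let $\eta$ be good. For $m\ge n$ let $A_{n,m}$ be the set of all $\Phi^t_{o,m}(\eta';l)$ with $\eta'=\eta$ on $\Lambda_n$. Use \eqref{eq:conditional} with $x=o$. Since $P_t$ is invertible, the Euclidean diameter of $A_{n,m}$ tends to zero as $n\to\infty$, uniformly in $m$. By (F2), we have $\Phi^t_{o,n}(\eta;c)\in\conv A_{n,m}$ whenever all $c_y$ lie in $C_{y,m-n}(t)$. Thus $\operatorname{diam}J_{o,n}\le\sup_m\operatorname{diam}A_{n,m}$, and $J_o$ is a single point.
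\end{proof}

\subsection*{Leaving the hull forces badness}

Fix $s\in(0,\infty]$, a configuration $\zeta$ and an $(s,\zeta)$-solution $u$. For $0<t<s$ we define a probability measure $\pi_t$ on $\Omega$ in two stages. First draw $\omega$ from the Markov chain of $u$. Then draw the letters $\eta_y$ independently, with the bridge probabilities
\begin{equation}\label{eq:bridge}
\mathbb P(\eta_y=k\mid\omega)=\frac{P_t(\omega_y,k)\,P_{s-t}(k,\zeta_y)}{P_s(\omega_y,\zeta_y)}.
\end{equation}
Let $\pi_t$ be the law of $\eta$. In the main case $s=\infty$, the solution $u$ is the boundary law of a splitting Gibbs measure $\nu$, and $\pi_t=\nu_t$.

\begin{proposition}\label{prop:key}
Let $\mu$ be a splitting Gibbs measure and let $\tau:=\sup\{t\in(0,s):u\in C^\mu(t)\}$. Then $\tau>0$. If $\tau<s$, there is $\varepsilon\in(0,\tau)$ such that
\[
\pi_t\big(\Bad_t(\mu)\big)=1\qquad\text{for all }t\in(\tau-\varepsilon,\tau).
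\]
\end{proposition}

If $s=\infty$ and $u$ is the boundary law of $\nu$, we write $\tau(\mu,\nu)$ for $\tau$. By \eqref{eq:inclusion} and Lemma \ref{lem:criterion},
\begin{equation}\label{eq:badinclusion}
\Bad_t(\nu)\subset\Bad_t(\mu)\qquad\text{for }t<\tau(\mu,\nu).
\end{equation}
We apply this with the roles of $\mu$ and $\nu$ exchanged. Together with Proposition \ref{prop:key}, it gives the following statement.

\begin{corollary}\label{cor:self}
If $\tau(\mu,\nu)<\infty$ and $\tau(\mu,\nu)\le\tau(\nu,\mu)$, then $\nu_t$ is almost surely bad on a non-empty open interval with right endpoint $\tau(\mu,\nu)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:separation}]
By Lemma \ref{lem:criterion}, the hulls of $\mu$ and $\nu$ differ at time $T$. By \eqref{eq:inclusion}, the smaller of $\tau(\mu,\nu)$ and $\tau(\nu,\mu)$ is therefore at most $T$. Now apply Corollary \ref{cor:self}.
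\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:common}]
Write $t_*(\mu)$ for the infimum of the interior of $\NG(\mu)$. For every $\nu$, Proposition \ref{prop:key} gives $\tau(\mu,\nu)\ge t_*(\mu)$. Then \eqref{eq:badinclusion} gives $t_*(\nu)\ge t_*(\mu)$, and by symmetry $t_*$ is the same for all measures. For $t<t_*$ all hulls coincide by \eqref{eq:inclusion}, so Lemma \ref{lem:criterion} proves b). As $\inf\NG(\mu)\le t_*$, part b) shows that $t_G$ does not depend on $\mu$ either.

To see that $t_G>0$, note that the map $v\mapsto[Q(P_t(\cdot,k)\odot v)]$ is constant on $\Delta_\kappa$ for $t=0$. It depends smoothly on $t$, $Q$ and $v$. For small $t$ its Lipschitz constant with respect to $\varrho$ is thus at most $1/(2D)$, uniformly in $Q\in\mathcal Q$. Then every $\eta$ has only one $(t,\eta)$-solution.

For c), consider the support function of $C_x(t)$ in a rational direction. It is monotone in $t$. Hence all but countably many $s$ are continuity points of all these functions, for all $x$. At such a point
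\begin{equation}\label{eq:leftcont}
\bigcap_{t<s}C_x(t)=C_x(s)\qquad\text{for all }x\in V .
\end{equation}
Let $s<t_*$ satisfy \eqref{eq:leftcont}, and let $u$ be any $(s,\zeta)$-solution. Since $\NG(\mu)\cap(0,s)$ contains no open interval, Proposition \ref{prop:key} forces $\tau=s$. Thus $u\in C^\mu(s)$. So the hull contains all $(s,\zeta)$-solutions, and c) follows from Lemma \ref{lem:criterion}.
\end{proof}

\subsection{Messages in the interior of the hull}\label{sub:interior}

The messages may form a thin Cantor set, which could a priori lie entirely on the boundary of its convex hull. The next lemma excludes this, uniformly in the boundary data.

\begin{lemma}[Interior messages]\label{lem:interior}
For every compact interval $I\subset(0,\infty)$ there are $N_0\ge1$ and $\delta_0>0$ with the following property. For all $t\in I$, all $x\in V$ and all $u\in(\Delta_\kappa)^{L_{N_0}(x)}$ there is $\eta\in\Omega$ such that
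\[
U\big(\Phi^t_{x,N_0}(\eta;u),\delta_0\big)\subset\conv\big\{\Phi^t_{x,N_0}(\eta';u):\eta'\in\Omega\big\}.
\]
\end{lemma}

We deduce this from a statement about infinite depth. Consider any rooted tree in which each vertex has between $2$ and $D$ children, with matrices $Q_y\in\mathcal Q$. Fix $0<t<\infty$ and write $p_k:=P_t(\cdot,k)=[\mathbf 1+ae_k]$, where $a>0$ and $e_k$ is the $k$-th unit vector. A \emph{complete family} consists of non-empty compact sets $K_x\subset\Delta$ such that, for all $x$,
\begin{equation}\label{eq:complete}
K_x=\Big\{\Big[\bigodot_{y\in\ch(x)}m_y\Big]:m_y\in M_y\Big\},\qquad M_y:=\bigcup_{k\in S}\big[Q_y(p_k\odot K_y)\big].
\end{equation}
Each $K_x$ is infinite. Indeed, changing one letter in $L_n(x)$ moves a point of $K_x$ to another point of $K_x$, at a distance which is positive by (F2) and at most $\lambda^n\varrho(p_1,p_2)$ by (F3).

We regard $\Delta$ as a subset of the complex projective space $\mathbb{CP}^{q-1}$. The points whose coordinates are all non-zero form an algebraic torus $\G$ under $\odot$.

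\begin{lemma}\label{lem:zariski}
In a complete family, every $K_x$ is Zariski dense in $\mathbb{CP}^{q-1}$.
\end{lemma}

\begin{proof}
We begin with a standard fact.
\begin{itemize}
\item[$(*)$] Let $X,X'\subset\G$ be closed and irreducible of dimension $r$, and suppose that the closure of $X\odot X'$ has dimension $r$. Then $X$, $X'$ and $X\odot X'$ are cosets of one subtorus.
\end{itemize}
To prove it, translate $X$ and $X'$ so that they contain the identity. The closure of $X\odot X'$ is irreducible and contains both sets, so it equals both. Thus $g\odot X\subset X$ for all $g\in X$, with equality for reasons of dimension. So $X$ is a closed connected subgroup, hence a subtorus \cite[\S16]{Hu}.

Let $Z_x$ and $W_y$ be the Zariski closures of $K_x$ and $M_y$ in $\mathbb{CP}^{q-1}$. Each of their irreducible components contains a point of $\Delta$, and so meets $\G$. Since $Q_y$ is invertible, $\dim W_y=\dim Z_y$. Since $K_x$ contains a translate of $M_y$, we have $\dim Z_x\ge\dim Z_y$ for $y\in\ch(x)$. Choose $x$ for which $r:=\dim Z_x\ge1$ is minimal. Then all descendants of $x$ give the same dimension. We must show that $r=q-1$.

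Fix two children $y,y'$ of $x$ and two children $z,z'$ of $y$. Apply $(*)$ to $r$-dimensional components of $W_z$ and $W_{z'}$, intersected with $\G$. A translate of their product lies in $Z_y$, so $Z_y$ contains a coset of an $r$-dimensional subtorus $H$. The closure $Y$ of this coset is a component of $Z_y$. Hence $Y\cap\G=u\odot H$ for some $u\in K_y$.

The varieties $Y_k:=Q_y(p_k\odot Y)$, $k\in S$, are $r$-dimensional components of $W_y$. Apply $(*)$ to each of them together with one fixed $r$-dimensional component of $W_{y'}$. This shows that all $Y_k\cap\G$ are cosets of the same subtorus. Therefore two of the $Y_k$ coincide as soon as they share a point of $\G$.

For a non-constant $v\in\mathbb Z^q$, let $H_v:=\{(c^{v_1}:\dots:c^{v_q}):c\in\mathbb C^*\}$. We claim that
\begin{equation}\label{eq:torusrule}
H_v\subset H\ \text{ and }\ k\ne k'\text{ both outside }A:=\operatorname{argmax}v\quad\Longrightarrow\quad H_{e_k-e_{k'}}\subset H .
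\end{equation}
Letting $c\to\infty$ shows that $u\odot\mathbf 1_A\in Y$. This point is fixed by multiplication with $p_k$ and with $p_{k'}$. So $Y_k$ and $Y_{k'}$ share the point $Q_y(u\odot\mathbf 1_A)$, whose coordinates are positive. Hence $Y_k=Y_{k'}$, and so $p_k\odot Y=p_{k'}\odot Y$, that is, $p_k/p_{k'}\in H$. This is the point of $H_{e_k-e_{k'}}$ with $c=1+a$. Its powers are Zariski dense in $H_{e_k-e_{k'}}$, which proves \eqref{eq:torusrule}.

If $q=2$, then $r=1=q-1$ already. Let $q\ge3$. The torus $H$ contains some $H_v=H_{-v}$. One of the disjoint sets $\operatorname{argmax}v$ and $\operatorname{argmax}(-v)$ misses at least two letters $k,k'$. So $H_{e_k-e_{k'}}\subset H$. A second application of \eqref{eq:torusrule} gives $H_{e_i-e_j}\subset H$ for all distinct $i,j\ne k$. Together with $H_{e_k-e_{k'}}$ these groups generate $\G$. Thus $r=q-1$.
\end{proof}

To pass from algebraic to convex geometry we need two-sided tangent directions.

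\begin{definition}[Flat]
Let $K$ be a compact subset of a finite-dimensional real affine space. A \underline{flat} of $K$ is a pair $(u,T)$ of a point and a linear space of directions with the following property. There is a sequence $u^n\to u$ in $K$, and $T$ is spanned by a finite set which is symmetric under $v\mapsto-v$ and whose elements are limits
\[
\lim_{n\to\infty}c_n(w^n-u^n)\qquad\text{with }c_n>0,\ w^n\in K,\ w^n\to u .
\]
The dimension of the flat is $\dim T$.
\end{definition}

Every $u\in K$ gives the flat $(u,\{0\})$. The following properties are immediate from the definition.
\begin{enumerate}[(i)]
\item If $G$ is continuously differentiable near $K$, then $(G(u),DG(u)T)$ is a flat of every compact set containing $G(K)$.
\item If $(u,T)$ and $(u',T')$ are flats of subsets $K$ and $K'$ of a vector space, then $(u+u',T+T')$ is a flat of $K+K'$.
\item If $T$ is the whole space of directions, then $u^n$ lies in the interior of $\conv K$ for large $n$. Indeed, the origin is then interior to the convex hull of the finitely many vectors $c_n(w^n-u^n)$.
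\end{enumerate}

We shall use \emph{logarithmic coordinates}. The map $v\mapsto\log v$ is a diffeomorphism from $\Delta$ onto $\mathcal E:=\R^q/\R\mathbf 1$. It turns $\odot$ into addition, and it turns $v\mapsto[Q_yv]$ into the local diffeomorphism $\varphi_y(w):=\log(Q_ye^w)$. Then \eqref{eq:complete} reads $K_x=\sum_{y\in\ch(x)}M_y$ and $M_y=\bigcup_k\varphi_y(\log p_k+K_y)$.

\begin{lemma}\label{lem:flat}
In a complete family, every $K_x\subset\Delta$ meets the interior of its convex hull.
\end{lemma}

\begin{proof}
By (i) and (iii), it suffices to find a flat of dimension $q-1$ in logarithmic coordinates.

\emph{Step 1: every $K_x$ has a flat of dimension one.} Fix $m\ge1$. For each $z\in L_m(x)$, choose an accumulation point $u_z$ of the infinite set $K_z$. Choose also $u_z^n\in K_z\setminus\{u_z\}$ with $u_z^n\to u_z$, such that the unit vectors in the direction of $u^n_z-u_z$ converge to some $v_z$.

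For a fixed $\eta$, the map $\Psi:=\Phi^t_{x,m}(\eta;\cdot)$ sends $\prod_zK_z$ into $K_x$. By (F2), the vectors $w_z:=D_z\Psi(u)v_z$ are non-zero. There are at least $2^m$ of them. So there are $z\ne z'$ for which $w_z/|w_z|$ and $w_{z'}/|w_{z'}|$ are at distance at most $\epsilon_m$, where $\epsilon_m\to0$.

Let $b^n\in K_x$ be the value of $\Psi$ when $u_{z'}$ is replaced by $u^n_{z'}$. Replacing $u_z$ by $u_z^n$ as well moves $b^n$ in a direction which tends to that of $w_z$. Restoring $u_{z'}$ instead moves $b^n$ in a direction which tends to that of $-w_{z'}$. For large $n$ we obtain a point of $K_x$ together with two other points of $K_x$ within distance $1/m$, whose directions from the first are opposite up to an error $\epsilon_m+1/m$. A convergent subsequence as $m\to\infty$ gives the flat.

\emph{Step 2: flats of maximal dimension.} Let $r_x\ge1$ be the largest dimension of a flat of $K_x$. By (i), $r_x\ge r_y$ for $y\in\ch(x)$. Choose $x$ for which $r:=r_x$ is minimal, so that all descendants of $x$ have the same value. Fix two children $y,y'$ of $x$ and two children $z,z'$ of $y$.

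By (i), the sets $M_z$ and $M_{y'}$ have $r$-dimensional flats. Call their direction spaces $T$ and $T'$, respectively. By (ii) and $r_x=r$, every $r$-dimensional flat of $M_y$ has direction space $T'$. By (ii) again, $(u,T)$ is a flat of $K_y$ for all $u$ in a translate of $M_{z'}$. Applying (i) to these flats, we find that
\begin{equation}\label{eq:invariantspace}
D\varphi_y(w)T=T'
\end{equation}
for all $w$ in a translate of $M_{z'}$.

Now $D\varphi_y(w)v=Q_y(e^w\odot v)/Q_ye^w$, where the division is componentwise. After clearing denominators, the inclusion $D\varphi_y(w)T\subset T'$ is thus a system of homogeneous polynomial equations in $e^w$. By Lemma \ref{lem:zariski}, the translates of $M_{z'}$ are Zariski dense. So the inclusion holds for all $w\in\mathcal E$. Since $D\varphi_y(w)$ is invertible, so does \eqref{eq:invariantspace}. Integration gives $\varphi_y(w+T)\subset\varphi_y(w)+T'$ for all $w$.

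Take $v\in T\setminus\{0\}$, $k\notin\operatorname{argmax}v$ and $b\in\R$. As $c\to\infty$, the difference $\varphi_y(w+be_k+cv)-\varphi_y(w+cv)$ tends to zero in $\mathcal E$. Modulo $T'$ it does not depend on $c$. Hence $\varphi_y(w+be_k)-\varphi_y(w)\in T'$. Differentiating in $b$ and using \eqref{eq:invariantspace}, we get $e_k\in T$. The same argument applies to $-v$. Since no letter maximizes both $v$ and $-v$, all $e_k$ lie in $T$. Thus $r=q-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interior}]
For a compact set $K\subset\Delta_\kappa$, let $\beta(K)$ be the largest radius of a Euclidean ball in $\conv K$ with center in $K$. Then
\[
\beta(K)=\max_{u\in K}\ \min_{\psi}\ \max_{w\in K}\ \langle\psi,w-u\rangle,
\]
where $\psi$ ranges over the unit vectors with coordinate sum zero. So $\beta$ is continuous in the Hausdorff metric.

A \emph{datum of depth $N$} consists of a rooted tree of depth $N$ with between $2$ and $D$ children at each non-terminal vertex, matrices from $\mathcal Q$, a time in $I$, and boundary data in $\Delta_\kappa$. For each vertex $x$, it defines the finite set $K^N_x$ of messages at $x$ over all choices of letters. These sets satisfy \eqref{eq:complete} for $|x|<N$.

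Suppose that for every $N$ there is a datum with $\beta(K^N_o)=0$. Along a diagonal subsequence the trees converge locally, and the time, the matrices and all sets $K_x^N$ converge. The limit is a complete family with $\beta(K_o)=0$. This contradicts Lemma \ref{lem:flat}.

Hence, for some $N_0$, all data of depth $N_0$ have $\beta(K_o^{N_0})>0$. These data form a compact space, so there is a positive lower bound. Finally, $\varrho$-balls of uniformly small radius around points of $\Delta_\kappa$ lie in the corresponding Euclidean balls.
\end{proof}

\subsection{Trapping of messages under random conditioning}

Let $t<t'$. By a suitable choice of letters, the messages at time $t$ may be driven far out of the smaller hull $C(t')$, however close $t'$ is to $t$. We now show that random letters rarely drive them out at all.

\begin{lemma}[Trapping]\label{lem:trap}
Let $I\subset(0,\infty)$ be a compact interval and let $c,\delta\in(0,1)$. There are $\varepsilon>0$ and $N\ge1$ with the following property. Let $t,t'\in I$ with $t\le t'\le t+\varepsilon$, and let $\mu=\mu^l$. Let the letters $\eta_y$ be independent, with $\mathbb P(\eta_y=k)\ge c$ for all $y$ and $k$. Then
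\[
\mathbb P\big(\Phi^t_{x,jN}(\eta;l)\notin C^\mu_x(t')\big)\le\delta\qquad\text{for all }x\in V\text{ and }j\ge0 .
\]
\end{lemma}

\begin{proof}
\emph{Choice of the constants.} Take $N_0$ and $\delta_0$ from Lemma \ref{lem:interior}. Consider one step of the recursion at a time in $I$, as a function $G$ of the message of one child. Its inverse is smooth, and all parameters range over compact sets. So, after decreasing $\delta_0$, there is $\vartheta\in(0,1)$ such that
\begin{equation}\label{eq:open}
G\big(U(v,r)\big)\supset U\big(G(v),\vartheta r\big)\qquad\text{for all }v\in\Delta_\kappa\text{ and }r\le\delta_0 .
\end{equation}
Put $c_1:=c^{D^{N_0+1}}$. For $n\ge1$, let $N$ be the smallest integer with $N\ge n+N_0$ and $R\lambda^N\le\vartheta^n\delta_0/2$, and put $p:=D^{-2N}$. Since $N=O(n)$, we can fix $n$ so large that
\[
p\le\delta\qquad\text{and}\qquad(1-c_1)^{2^n}\le p/2 .
\]
By (F3), we can then choose $\varepsilon>0$ such that
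\begin{equation}\label{eq:timeshift}
\varrho\big(\Phi^t_{x,N}(\eta;u),\Phi^{t'}_{x,N}(\eta;u)\big)\le\vartheta^n\delta_0/2
\end{equation}
for all $x,\eta,u$ and all $t,t'\in I$ with $|t-t'|\le\varepsilon$.

\emph{Induction.} We prove the bound with $p$ in place of $\delta$, for all $x$ at once, by induction on $j$. It holds for $j=0$, because $l_x\in C_x(t')$. Assume it for $j$.

For $y\in L_N(x)$ let $Y_y:=\Phi^t_{y,jN}(\eta;l)$. These variables are independent, and they depend only on letters strictly below $L_N(x)$. Let $\mathcal A_1$ be the event that $Y_y\notin C_y(t')$ for at most one $y$. Then
\[
\mathbb P(\mathcal A_1^c)\le\tfrac12D^{2N}p^2=p/2 .
\]

Put $\widetilde Y_y:=Y_y$ if $Y_y\in C_y(t')$, and $\widetilde Y_y:=l_y$ otherwise. Run the recursion from these boundary data, with the letters $\eta$, but \emph{at time $t'$}. The resulting messages $\widetilde u_z$ lie in $C_z(t')$ by \eqref{eq:invariance}. Let $\mathcal A_2$ be the event that $U(\widetilde u_z,\delta_0)\subset C_z(t')$ for at least one $z\in L_n(x)$.

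Condition on the letters strictly below $L_{n+N_0}(x)$. This fixes $\widetilde u$ on $L_{n+N_0}(x)$. For each $z\in L_n(x)$, Lemma \ref{lem:interior} and \eqref{eq:invariance} now provide a pattern of letters on the first $N_0$ generations below $z$ which guarantees $U(\widetilde u_z,\delta_0)\subset C_z(t')$. These patterns occur independently, each with probability at least $c_1$. Therefore
\[
\mathbb P(\mathcal A_2^c)\le(1-c_1)^{2^n}\le p/2 .
\]

On $\mathcal A_2$, we apply \eqref{eq:open} and \eqref{eq:invariance} along the path from $z$ to $x$ and obtain $U(\widetilde u_x,\vartheta^n\delta_0)\subset C_x(t')$. On $\mathcal A_1$, the data $Y$ and $\widetilde Y$ differ in at most one place. So (F3) and \eqref{eq:timeshift} give
\[
\varrho\big(\Phi^t_{x,N}(\eta;Y),\widetilde u_x\big)\le R\lambda^N+\vartheta^n\delta_0/2\le\vartheta^n\delta_0 .
\]
Since $\Phi^t_{x,N}(\eta;Y)=\Phi^t_{x,(j+1)N}(\eta;l)$, this message lies in $C_x(t')$ on $\mathcal A_1\cap\mathcal A_2$. This completes the induction.
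\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Let $\mu=\mu^l$ and $h_y=P_s(\cdot,\zeta_y)$. The idea is to compare two recursions with the same random letters. The one started from $l$ is trapped in a hull which does not contain $u$. The one started from $u$ has mean $u$.

\emph{Step 1: positivity of $\tau$.} The entries of the vectors $[h_y\odot u_y/l_y]$ are bounded away from zero, uniformly in $y$. So these vectors lie in $\Sigma_t$ for small $t$. Using them as fields on the boundary data $l_y$ produces $u_x$. By \eqref{eq:invariance}, $u\in C^\mu(t)$ for small $t$.

\emph{Step 2: choice of the constants.} Assume $\tau<s$. Fix $\tau'\in(\tau,s)$ and let $I:=[\tau/2,\tau']$. The probabilities \eqref{eq:bridge} are bounded below by some $c>0$ for all $t\in I$. Choose $r\in(0,1)$ such that
\begin{equation}\label{eq:slack}
U(v,r)\subset\Sigma_{\tau'}\qquad\text{for all }v\in\Sigma_s .
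\end{equation}
Put $\delta:=\kappa r/4$, and take $\varepsilon$ and $N$ from Lemma \ref{lem:trap}. We may assume $\varepsilon\le\min\{\tau/2,\tau'-\tau\}$. Now fix $t\in(\tau-\varepsilon,\tau)$ and put $t':=t+\varepsilon$. Then $t,t'\in I$, and
\[
u\in C^\mu(t),\qquad u\notin C^\mu(t').
\]

\emph{Step 3: many vertices are far from the hull.} Call $x$ \emph{outside} if $u_x\notin C_x(t')$, and \emph{far} if the $\varrho$-distance from $u_x$ to $C_x(t')$ exceeds $r$. At least one vertex is outside.

Every outside vertex $x$ has a far child. Otherwise there would be $b_y\in C_y(t')$ with $\varrho(u_y,b_y)\le r$ for all $y\in\ch(x)$. By \eqref{eq:slack}, the fields $[h_y\odot u_y/b_y]$ lie in $\Sigma_{t'}$. Applied to the $b_y$ they produce $u_x$, so $u_x\in C_x(t')$ by \eqref{eq:invariance}.

Choose $N_1$ with $R\lambda^{N_1}\le r$. Every far vertex $x$ has at least two outside descendants in $L_{N_1}(x)$. Otherwise we could bring all boundary data $u_y$ on $L_{N_1}(x)$ into the hull $C(t')$ by changing at most one of them. The new message at $x$, computed with the field $h$, would lie in $C_x(t')$. By (F3) it would be within distance $r$ of $u_x$.

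Hence every far vertex has two far descendants in a common generation. Keeping one of them and continuing with the other, we find far vertices $x_1,x_2,\dots$ whose subtrees are pairwise disjoint.

\emph{Step 4: each far vertex causes badness with positive probability.} Put
\[
X_n:=\Phi^t_{x,n}(\eta;u),\qquad Y_n:=\Phi^t_{x,n}(\eta;l),\qquad \mathcal D_x:=\{\eta:\ X_n-Y_n\not\to0\}.
\]
The event $\mathcal D_x$ depends only on the letters strictly below $x$. Both $X_n$ and $Y_n$ lie in the set $J_{x,n}$ of \eqref{eq:J}, because $u$ and $l$ belong to $C^\mu(t)$. So $\mathcal D_x\subset\Bad_t(\mu)$ by Lemma \ref{lem:criterion}.

Let $\mathbb P^x$ be the following law on the subtree of $x$. Draw $\omega_x$ from $u_x$, continue with the transition matrices \eqref{eq:transition}, and draw the letters below $x$ from \eqref{eq:bridge}. Let $\Gamma$ be the union of the generations $1,\dots,n$ below $x$. In the joint law of $(\omega_{\Gamma\cup\{x\}},\eta_\Gamma)$, the denominators of \eqref{eq:transition} cancel by \eqref{eq:recursion}. The factors $h_y$ cancel against the denominators of \eqref{eq:bridge}. What remains is proportional to
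\[
\prod_{y\in\Gamma}Q_y(\omega_{\bar y},\omega_y)\,P_t(\omega_y,\eta_y)\,P_{s-t}(\eta_y,\zeta_y)\prod_{y\in L_n(x)}u_y(\omega_y).
\]
Hence $X_n$ is the conditional law of $\omega_x$ given $\eta_\Gamma$. In particular $\mathbb E^x[X_n]=u_x$.

Let $Y'_n:=Y_n$ if $Y_n\in C_x(t')$, and $Y_n':=l_x$ otherwise. Then $\mathbb E^x[Y'_n]\in C_x(t')$ by convexity. Lemma \ref{lem:trap}, applied conditionally on $\omega$, gives $\mathbb P^x(Y'_{jN}\ne Y_{jN})\le\delta$. Therefore
\[
\limsup_{j\to\infty}\big\|u_x-\mathbb E^x[Y'_{jN}]\big\|_\infty\le\mathbb P^x(\mathcal D_x)+\delta .
\]
On $\Delta_\kappa$ we have $\varrho(v,w)\le2\|v-w\|_\infty/\kappa$. If $\mathbb P^x(\mathcal D_x)\le\delta$, the distance from $u_x$ to $C_x(t')$ is thus at most $4\delta/\kappa=r$. So $\mathbb P^x(\mathcal D_x)>\delta$ for every far vertex $x$.

\emph{Step 5: probability one.} By \eqref{eq:standing}, the ratios $\Pi_y(i,j)/\Pi_y(i',j)$ are bounded below, uniformly in $y,i,i',j$. Hence there is $c'>0$ with $\mathbb P^x(\mathcal D_x\mid\omega_x=i)\ge c'\delta$ for all far $x$ and all $i\in S$. Now consider the two-stage law which defines $\pi_t$, and condition on all $\omega_{x_m}$. The events $\mathcal D_{x_m}$ become independent, with probabilities at least $c'\delta$. So almost surely one of them occurs, and $\pi_t(\Bad_t(\mu))=1$. \qed

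\section{Proof of Theorem \ref{thm:main} (almost sure loss): Hulls at large times}\label{sec:cayley}

In this section the model is homogeneous. We first describe the hull of a hyperbolic fixed point at large times. We then show that the hulls of an exceptional measure always contain a fixed point.

In the logarithmic coordinates of Subsection \ref{sub:interior} we have $f=d\varphi$, where $\varphi(w)=\log(Qe^w)$. At a vertex $x\ne o$ the recursion reads
\begin{equation}\label{eq:average}
u_x=\frac1d\sum_{y\in\ch(x)}f(h_y+u_y).
\end{equation}
The fields $h_y=\log P_t(\cdot,\eta_y)$ tend to $0$ in $\mathcal E$ as $t\to\infty$. The first lemma is a form of the invariance statement in \cite[Proposition 1]{BKS}.

\begin{lemma}[Stable fixed points]\label{lem:stable}
If $l$ is $f$-stable, then $\tau(\mu^l,\nu)<\infty$ for every splitting Gibbs measure $\nu\ne\mu^l$.
\end{lemma}

\begin{proof}
Choose a norm on $\mathcal E$ and $\alpha\in(0,1)$ such that $f$ is $\alpha$-Lipschitz on the ball of radius $r$ around $l$, for all small $r$. If $\|h_y\|\le(1-\alpha)r$ and $\|u_y-l\|\le\alpha r$ for all children $y$, then \eqref{eq:average} gives $\|u_x-l\|\le\alpha r$. So for $x\neq o$, all messages $\Phi^t_{x,n}(\eta;l)$ converge uniformly to $l$ as $t\to\infty$, and $\bigcap_tC^{\mu^l}_x(t)=\{l\}$. The boundary law of $\nu$ differs from $l$ at some $x\ne o$, and the claim follows.
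\end{proof}

The second lemma extends the total badness results of \cite{EEIK} and \cite[Theorem 2]{BKS}, in the direction predicted in \cite{BKS}.

\begin{lemma}[Unstable fixed points]\label{lem:unstable}
If $l$ is hyperbolic and not $f$-stable, then $\Bad_t(\mu^l)=\Omega$ for all large $t$.
\end{lemma}

\begin{proof}
Let $A:=Df(l)$, and split $\mathcal E=\mathcal E^u\oplus\mathcal E^s$ into its unstable and stable subspaces, where $\mathcal E^u\ne\{0\}$. Choose norms in which $A^{-1}$ on $\mathcal E^u$ and $A$ on $\mathcal E^s$ have norm at most $\alpha<1$. Give $\mathcal E$ the maximum of the two norms. An \emph{$r$-graph} is a set
\[
\{l+\xi+g(\xi):\ \xi\in\mathcal E^u,\ \|\xi\|\le r\},
\]
where $g$ is $1$-Lipschitz and takes values in the ball of radius $r$ in $\mathcal E^s$.

We use Hadamard's graph transform, see \cite[Chapter 5]{Sh}. Put $\epsilon:=(1-\alpha)/2$ and write $f(h+l+w)=l+Aw+b(w)$. Take $r$ small, and then $\|h\|$ small. On the ball of radius $r$, the map $b=b^u+b^s$ is then $\epsilon$-Lipschitz and bounded by $2\epsilon r$. For $\xi'\in\mathcal E^u$ with $\|\xi'\|\le r$, the equation
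\[
\xi=A^{-1}\big(\xi'-b^u(\xi+g(\xi))\big)
\]
has a unique solution with $\|\xi\|\le r$, by the contraction principle, and this solution is $1$-Lipschitz in $\xi'$. The function $g'(\xi'):=Ag(\xi)+b^s(\xi+g(\xi))$ is again $1$-Lipschitz and bounded by $r$. So the image of an $r$-graph under $f(h+\cdot)$ contains an $r$-graph. By the unstable manifold theorem, for small $r$ there is moreover an $r$-graph $\mathcal W$ whose points have backward $f$-orbits converging to $l$.

The hull $C(t):=C_x^{\mu^l}(t)$ is the same for all $x\ne o$. By \eqref{eq:invariance}, $f(C(t))\subset C(t)$. Since the uniform vector is interior to $\Sigma_t$, (F2) and \eqref{eq:invariance} show that $C(t)$ is a neighborhood of $l$. Consequently $\mathcal W\subset C(t)$ for every finite $t$.

Let $t$ be large and let $\eta$ be arbitrary. We claim that all sets $J_{x,n}$ of \eqref{eq:J} with $x\ne o$ contain an $r$-graph. This holds for $J_{x,0}=C(t)$. If it holds for $n$, then each set $f(h_y+J_{y,n})$ contains the $r$-graph of some function $g_y$. By \eqref{eq:average}, $J_{x,n+1}$ contains the $r$-graph of $\frac1d\sum_yg_y$. This proves the claim. So $J_x$ has diameter at least $2r$, and $\eta$ is bad by Lemma \ref{lem:criterion}.
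\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
a) Call a splitting Gibbs measure $\nu$ \emph{exceptional} if there is no non-empty open interval on which $\nu_t$ is almost surely bad. Corollary \ref{cor:self} has two consequences.
\begin{enumerate}[(E1)]
\item If $\nu$ is exceptional and $\tau(\nu,\mu)=\infty$, then $\tau(\mu,\nu)=\infty$.
\item If $\mu$ and $\nu$ are both exceptional, then $\tau(\mu,\nu)=\tau(\nu,\mu)=\infty$. By \eqref{eq:inclusion}, their hulls agree at all times.
\end{enumerate}

Let $\nu$ be exceptional. For $x\neq o$, the set $C^\nu_x(t)$ depends only on $\nu$, on $t$ and on the directed edge $\langle x,\bar x\rangle$. The images of $\nu$ under the automorphisms of the tree are exceptional as well, and (E2) holds for every choice of the root. The automorphisms act transitively on the directed edges. So $C^\nu_x(t)$ is one and the same set $C(t)$ for all $x\ne o$.

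The sets $C(t)\subset\Delta$ are compact, convex and decreasing in $t$. By \eqref{eq:invariance}, $f$ maps each of them into itself. By Brouwer's theorem, their intersection contains a fixed point $l$ of $f$. The boundary law of $\mu^l$ then lies in $C^\nu(t)$ for all $t$, where at the root we use \eqref{eq:invariance} once more. In other words, $\tau(\nu,\mu^l)=\infty$.

If $l$ were not $f$-stable, then \eqref{eq:badinclusion} and Lemma \ref{lem:unstable} would give $\Bad_t(\nu)=\Omega$ for all large $t$, and $\nu$ would not be exceptional. So $l$ is $f$-stable. By (E1), $\tau(\mu^l,\nu)=\infty$, and Lemma \ref{lem:stable} gives $\nu=\mu^l$. Any exceptional measure $\nu'$ satisfies $\tau(\mu^l,\nu')=\infty$ by (E2), and hence equals $\mu^l$ too.

b) Let $l$ be a hyperbolic fixed point. By Theorem \ref{thm:common} a), it suffices to show that $\NG(\mu^l)$ contains a non-empty open interval. If $l$ is not $f$-stable, this is Lemma \ref{lem:unstable}. If $l$ is $f$-stable, choose an extremal Gibbs measure $\nu\ne\mu^l$. Then $\tau(\mu^l,\nu)<\infty$ by Lemma \ref{lem:stable}, and Proposition \ref{prop:key} provides the interval.
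\end{proof}

\begin{remark}[The Ising plus state]\label{rk:ising}
Consider the zero-field Ising ferromagnet in the non-uniqueness regime, with its $f$-stable fixed points $l^-<l^+$, written as effective fields. Let $t_2$ be the time at which the field created by the dynamics equals the largest external field that allows a phase transition. By \cite{EEIK}, the measure $\mu^+_t$ is quasilocally Gibbs after time $t_2$.

For $t<t_2$, the configuration $\eta\equiv-1$ has a unique solution. It lies below $l^-$ by monotonicity, and in the hull of $\mu^+$ by Lemma \ref{lem:criterion}. This hull is an interval containing $l^+$, so it contains $l^-$. Thus $\tau(\mu^+,\mu^-)\ge t_2$. Equality follows from Lemma \ref{lem:stable} and Proposition \ref{prop:key}, and by symmetry $\tau(\mu^-,\mu^+)=t_2$ as well.

By Corollary \ref{cor:self}, the bad set of $\mu_t^+$ has full measure for $t\in(t_2-\varepsilon,t_2)$, whereas it is empty for $t>t_2$.
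\end{remark}

\section*{Appendix: Hyperbolicity of fixed points}
\addcontentsline{toc}{section}{Appendix: Hyperbolicity of fixed points}

In logarithmic coordinates, $Df(w)$ is $d$ times the map induced on $\mathcal E$ by the stochastic matrix $Q(i,j)e^{w_j}/(Qe^w)_i$. For symmetric $Q$ this matrix is reversible, so its eigenvalues are real. They are positive if $Q$ is positive definite.

\begin{lemma}\label{lem:generic}
For Lebesgue-almost every $b\in\R^q$, all fixed points of the homogeneous model with transfer operator $Q(i,j)e^{(b_i+b_j)/(d+1)}$ are hyperbolic.
\end{lemma}

\begin{proof}
The recursion of this model is conjugate, by a translation of $\mathcal E$, to $w\mapsto b+f(w)$. A fixed point $w$ fails to be hyperbolic only if $\det\big(\mathrm{Id}-Df(w)^2\big)=0$. This determinant is analytic in $w$. It tends to $1$ when $e^w$ concentrates on a single letter, so its zeros form a null set. The image of this null set under the smooth map $w\mapsto w-f(w)$ is again null, and it contains every $b$ (modulo constants) for which hyperbolicity fails.
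\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:potts}]
The matrix $Q$ is positive definite, so \eqref{eq:standing} holds and we only have to exclude the eigenvalue $1$. At the free fixed point, which is the uniform vector, all eigenvalues equal $d(\theta-1)/(\theta+q-1)$. This number is increasing in $\theta$ and equals $1$ at $\theta_0:=1+\frac q{d-1}$.

The other fixed points are well known, and we recall the computation. The numbers $l_i^{1/d}$ all solve one equation of the form $c\,x=(\theta-1)x^d+\sum_jl_j$. By convexity they take at most two values. So, up to permutation and scaling, $l$ has $m$ entries $z^d$ and $q-m$ entries $1$, where $1\le m<q$ and $z\neq1$. Put $Z(z):=mz^d+q-m$. On such vectors $f$ acts by
\[
z\mapsto g(z):=\frac{(\theta-1)z^d+Z(z)}{\theta-1+Z(z)},\qquad\text{and}\qquad z-g(z)=\frac{(z-1)\,\chi_m(z)}{\theta-1+Z(z)},
\]
where $\chi_m(z):=Z(z)-(\theta-1)(z+\dots+z^{d-1})$. Thus $\chi_m(z)=0$ at the fixed point.

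Vectors with sum zero which are supported in the first or in the second block are eigenvectors, with eigenvalues
\[
\frac{d\,z^{d-1}}{1+z+\dots+z^{d-1}}\qquad\text{and}\qquad\frac{d}{1+z+\dots+z^{d-1}},
\]
respectively. Both differ from $1$, since $z\ne1$. The remaining eigenvalue is $g'(z)$, and it equals $1$ only if $z$ is a double root of $\chi_m$. By Descartes' rule, $\chi_m$ has at most two positive roots, counted with multiplicity. A double root therefore forces $\chi_m\ge0$ on $(0,\infty)$, which means that
\[
\theta=\theta_m:=1+\min_{z>0}\frac{Z(z)}{z+\dots+z^{d-1}}\le\theta_0 .
\]
So all fixed points are hyperbolic unless $\theta\in\{\theta_0,\dots,\theta_{q-1}\}$, and in particular for all $\theta>\theta_0$.

Now apply Theorem \ref{thm:main} a). An exception is unique, so it is invariant under all permutations of $S$. Hence it can only be the free state. For $\theta>\theta_0$ the free fixed point is not $f$-stable, so there is no exception.
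\end{proof}

\end{document}
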